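\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\idp}{\mathfrak{p}}
\newcommand{\idq}{\mathfrak{q}}
\newcommand{\idr}{\mathfrak{r}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\idc}{\mathfrak{c}}
\newcommand{\idf}{\mathfrak{f}}
\newcommand{\idn}{\mathfrak{n}}
\newcommand{\idQ}{\mathfrak{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ob}{O_{\bar K}}
\newcommand{\Our}{O_\idq^{\mathrm{ur}}}
\newcommand{\Gal}{\mathrm{Gal}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{An arithmetic Christol theorem for Turing machines}
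\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uramoto proved that a Witt vector over the integers of a number field is integral if and only if a finite automaton generates its coefficients. He asked whether nonlinear arithmetic differential equations extend this correspondence to Turing machines. We prove that they do: a Witt vector is a coordinate of the solution of a well-posed initial value problem if and only if a Turing machine generates its coefficients. The correspondence respects the computational hierarchy. Algebraic equations give finite automata, the depth of prolongation measures nondeterministic time, and uniqueness without well-posedness gives the hyperarithmetic vectors. We also prove a local--global principle for algebraic equations in Witt vectors, which shows that Hilbert's tenth problem is decidable over the Witt ring of the algebraic integers.
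\end{abstract}

\section{Introduction}
\label{s1}
\noindent
This paper extends the following theorem of Uramoto \cite{U2} from finite automata to Turing machines. Let $K$ be a number field, $P_K$ the set of its finite primes, and $I_K$ the monoid of non-zero ideals of $O_K$. Let $W=W_{O_K}(\Ob)\subseteq\Ob^{I_K}$ be Borger's ring of Witt vectors with coefficients in the algebraic integers (cf.\ \S\ref{s2s1}). An ideal is given to a machine as a word over $P_K$, through its prime factorization.

\begin{thm}[Uramoto]
\label{uramoto}
A Witt vector $\xi\in W$ is integral over $O_K$ exactly when a finite automaton over $P_K$ generates its coefficients $\xi_\ida$.
\end{thm}

\noindent
This is the number field counterpart of Christol's theorem on algebraic power series over finite fields \cite{Christol,CKMR}. The ring $W$ carries commuting Frobenius lifts $\psi_\idp$, and polynomial equations involving them are \emph{arithmetic differential equations} in the sense of Buium \cite{Buium}. In \cite[\S5.2]{U2}, Uramoto asked whether nonlinear equations of this kind represent Turing machines in a way that extends Theorem \ref{uramoto}. He added that such a representation should make computational hierarchies visible. The sequels \cite{U3,U4} develop the class field theory of integral Witt vectors, following Borger and de Smit \cite{BdS}, and to our knowledge the question has remained open.

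We answer it with an equivalence. An \emph{initial value problem} is a finite system of arithmetic differential equations over $O_K$, with finitely many coefficients of the unknowns prescribed. It \emph{defines} $\xi$ if it has a unique solution and $\xi$ is the first coordinate of that solution. It is \emph{well-posed} if approximate solutions converge to the solution (see \S\ref{s3s1} for all definitions).

\begin{thm}[Christol's theorem for Turing machines]
\label{main}
A Witt vector $\xi\in W$ is defined by a well-posed initial value problem if and only if its coefficients can be generated by a Turing machine over $P_K$.
\end{thm}

Other classes of machines correspond to other conditions on the equations. The \emph{depth} of a problem measures how often the equations must be prolonged, that is, acted on by the $\psi_\idp$, before they determine the coefficients at words of length $n$. A vector is \emph{moderate} if its coefficients grow at most exponentially with that length.

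\begin{thm}
\label{hierarchy}
Let $\xi\in W$.
\begin{enumerate}
\item[(I)] $\xi$ is defined by a well-posed problem in which no Frobenius lift occurs if and only if it is generated by a finite automaton.
\item[(II)] Let $\xi$ be moderate, and let $T(n)\geq n+2$ be non-decreasing and time-constructible. Then $\xi$ is defined by a well-posed problem with moderate solution and depth $T(n)^{O(1)}$ if and only if it is generated by a nondeterministic Turing machine in time $T(n)^{O(1)}$.
\item[(III)] $\xi$ is defined by some initial value problem if and only if it is generated by a Turing machine with a hyperarithmetic oracle.
\end{enumerate}
\end{thm}

A finite system mentions finitely many primes, while a machine has to read all of them. The link is a reciprocity law (Proposition \ref{reciprocity}): a unique solution has its coefficients in an abelian extension of $K$, and almost every $\psi_\idp$ acts on it as the Artin symbol. For integral Witt vectors this is known from \cite{BdS,U2}. Here the solution may take infinitely many values, and we obtain the law by modifying the solution along one prime and invoking uniqueness.

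One might suspect that the computing power comes from the ring $W$ itself, as it would over $\Z$ by Matiyasevich's theorem. Our last result shows that it does not, by determining which algebraic equations can be solved in $W$. Write $\Our$ for the ring of integers of the maximal unramified extension of $K_\idq$.

\begin{thm}[local--global principle]
\label{hasse}
Let $X\subseteq\mathbb{A}^m$ be defined by polynomials over $O_K$. Then $X(W)\neq\emptyset$ if and only if $X_{\bar K}$ contains an irreducible closed subvariety $Z$ such that
\begin{enumerate}
\item[(a)] $Z$ is defined over an abelian extension of $K$; and
\item[(b)] for each $\idq\in P_K$ and each $K$-embedding $\iota:\bar K\to\bar K_\idq$, the variety $\iota Z$ has a point with coordinates in $\Our$.
\end{enumerate}
There is an algorithm that decides whether $X(W)$ is empty.
\end{thm}

Simulation of machines by equations has a long history. Our encoding of tapes by integers is that of Minsky \cite{Minsky} and Moore \cite{Moore}. Pogudin, Scanlon and Wibmer \cite{PSW} encode piecewise polynomial maps by difference equations in rings of unconstrained sequences, and deduce undecidability results. Je\.z and Okhotin \cite{JO1,JO2} characterize recursive and hyperarithmetic sets as unique solutions of equations in sets of numbers. Bournez, Gra\c{c}a and Pouly \cite{BGP} characterize polynomial time by real differential equations. The additional feature in $W$ is that every unknown, including every register of the machine, must satisfy congruences at all primes. These congruences are what allow finitely many equations to control an infinite alphabet.

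We prove Theorems \ref{main} and \ref{hierarchy} in \S\ref{s3} and Theorem \ref{hasse} in \S\ref{s4}. In \S\ref{s5} we discuss their scope.

\section{Preliminaries}
\label{s2}
\noindent
This section collects known facts in the form in which we use them. We write $\N=\{0,1,2,\dots\}$. The \emph{length} of an ideal is $|\ida|=\sum_\idp v_\idp(\ida)$, and $I_S\subseteq I_K$ is the submonoid generated by $S\subseteq P_K$. If $L/K$ is finite abelian and unramified outside $S$, and $\idb$ is prime to $S$, then $\sigma_\idb\in\Gal(L/K)$ is the Artin symbol.

\subsection{Witt vectors}
\label{s2s1}
\noindent
For $\idc\in I_K$ let $\psi_\idc$ be the shift $(\psi_\idc\xi)_\ida=\xi_{\idc\ida}$ on $\Ob^{I_K}$. The ring $W$ is the largest shift-stable $O_K$-subalgebra such that $\psi_\idq\xi-\xi^{N\idq}\in\idq W$ for all $\xi\in W$ and $\idq\in P_K$; see \cite{Borger} and \cite[\S2]{U2}. In particular,
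\begin{equation}
\label{frob}
\xi_{\idq\ida}\equiv\xi_\ida^{N\idq}\pmod{\idq\Ob}.
\end{equation}

Fix $\idq$, put $q=N\idq$, and choose $\pi\in\idq\setminus\idq^2$. Let $B$ be a torsion-free algebra over the localization $O_{K,\idq}$. A finite or infinite sequence $x_0,x_1,\dots$ in $B$ is \emph{ghost} (at $\idq$) if
\begin{equation}
\label{ghost}
x_k=\sum_{i=0}^k\pi^ia_i^{q^{k-i}}\qquad\text{with all }a_i\in B.
\end{equation}
The \emph{Witt coordinates} $a_i$ are determined recursively by the $x_k$. We use three facts. For the first two see \cite[\S25.3]{Haz}.
\begin{enumerate}
\item[(G1)] Ghost sequences form an $O_{K,\idq}$-algebra $W_\idq(B)$ under termwise operations, and the shift is a Frobenius lift on it. The operations are polynomial in the Witt coordinates, so $W_\idq$ extends to a functor on all $O_{K,\idq}$-algebras.
\item[(G2)] (Dwork's lemma.) If $B$ has an algebra endomorphism $\varphi$ with $\varphi(a)\equiv a^q\pmod\pi$, then $(x_k)$ is ghost if and only if $x_{k+1}\equiv\varphi(x_k)\pmod{\pi^{k+1}}$ for all $k$.
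\item[(G3)] A sequence is ghost as soon as \eqref{ghost} holds modulo $\pi^{k+1}$ for each $k$. These congruences depend only on the $a_i$ modulo $\pi$.
\end{enumerate}
For (G3), suppose that $x_k\in\pi^{k+1}B$ for all $k$. Since $i+q^{k-i}\geq k+1$, induction shows that all Witt coordinates lie in $\pi B$. Thus such a sequence is ghost, and by (G1) it can be added to any ghost sequence. The second assertion holds because $a\equiv a'\pmod\pi$ implies $a^{q^j}\equiv a'^{q^j}\pmod{\pi^{j+1}}$.

For sequences in $\Ob$ we take $B=\Ob\otimes O_{K,\idq}$. The Witt coordinates then lie in the field generated over $K$ by the terms, and being ghost can be checked separately at each place above $\idq$.

Let $J\subseteq I_K$ be closed under divisors. A \emph{$\idq$-line} of a family $(\xi_\ida)_{\ida\in J}$ is a sequence $(\xi_{\idq^k\idb})_k$ with $\idq\nmid\idb$. The family \emph{has ghost lines} if, for every $\idq$, its $\idq$-lines are ghost at $\idq$.

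\begin{lem}
\label{lines}
\begin{enumerate}
\item[(i)] A vector $\xi\in\Ob^{I_K}$ belongs to $W$ if and only if it has ghost lines.
\item[(ii)] Every family on $J$ with ghost lines extends to an element of $W$.
\item[(iii)] Let $L/K$ be finite abelian and unramified outside $S$. If $J\subseteq I_S$ and $c:J\to O_L$ has ghost lines, then there is $\xi\in W$ with $\xi_{\ida\idb}=\sigma_\idb c_\ida$ for all $\ida\in J$ and all $\idb$ prime to $S$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $\xi\in W$, the sequence $(\psi_\idq^k\xi)_k$ is ghost in $W\otimes O_{K,\idq}$ by (G2). Taking $\idb$-components shows that $\xi$ has ghost lines. Conversely, the vectors with ghost lines form a shift-stable algebra $V$. Let $\xi\in V$, $\eta=\psi_\idq\xi-\xi^q$ and $c\in\idq^{-1}$. The $\idq$-lines of $c\eta$ are ghost by (G1), and its other lines are ghost because $c$ is integral away from $\idq$. Hence $\eta\in\idq V$, and $V\subseteq W$ by maximality.

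(ii) Adjoin the missing ideals in order of their norms. For each $\idq\mid\ida$, the condition on the new value $\xi_\ida$ is one congruence modulo $\idq^{v_\idq(\ida)}$. The Chinese remainder theorem gives a solution.

(iii) The $\idq$-lines of the family $\sigma_\idb c_\ida$ are conjugates of lines of $c$ if $\idq\in S$, and are ghost by (G2) otherwise. Apply (ii).
\end{proof}

\subsection{Integral points}
\label{s2s2}
\noindent
Part (i) of the next theorem is Rumely's local--global principle \cite{Rumely}, in the form that follows from \cite[Th\'eor\`eme 1.3]{MB}. Part (ii) is also in \cite{Rumely}.

\begin{thm}[Rumely, Moret-Bailly]
\label{rumely}
(i) Let $M$ be a number field and $V$ a finite set of its finite places. Let $\mathcal U$ be an integral separated scheme of finite type, surjective over the ring of $V$-integers, with geometrically irreducible generic fibre $U$. For $w\in V$ let $\Omega_w\subseteq U(\bar M_w)$ be non-empty, open and Galois-stable. Then $\mathcal U$ has a point over the integral closure of that ring in $\bar M$ whose image under every $M$-embedding $\bar M\to\bar M_w$, $w\in V$, lies in $\Omega_w$.

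(ii) It is decidable whether a system of polynomial equations over $\Ob$ has a solution in $\Ob$.
\end{thm}

\noindent
Inequations may be included in (ii), by the standard remark that $a\neq0$ if and only if $aw=(2y-1)(3y-1)$ is solvable in $\Ob$.

\begin{thm}[Greenberg \cite{Greenberg}]
\label{greenberg}
Over a henselian discrete valuation ring of characteristic zero, a polynomial system that is solvable modulo every power of the maximal ideal has a solution.
\end{thm}

\section{Christol's theorem for Turing machines}
\label{s3}

\subsection{Machines and equations}
\label{s3s1}
\noindent
A finite automaton in \cite{U2} has finitely many states, an arbitrary transition function on the infinite alphabet $P_K$, and an output in $\Ob$ for each state. We obtain Turing machines by adding tapes.

\begin{defn}[Turing machine over $P_K$]
Such a machine has finitely many states, a read-only input tape holding a word over $P_K$, finitely many work tapes over a finite alphabet, and an arbitrary transition function. Its outputs are integers of a fixed number field, written in binary in an integral basis. It \emph{generates} $\xi$ if it halts on every word $\idp_1\cdots\idp_n$ with output $\xi_{\idp_1\cdots\idp_n}$. Machines with an oracle are defined in the same way. A nondeterministic machine generates $\xi$ \emph{in time $T(n)$} if, on each word of length $n$, all runs halt within $T(n)$ steps, some run accepts, and all accepting runs give the correct output.
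\end{defn}

\begin{defn}[initial value problem]
An \emph{initial value problem} consists of a finite set $\mathcal F$ of polynomials over $O_K$ in the symbols $\psi_\idc x_i$ ($\idc\in I_K$, $1\leq i\leq m$), an ideal $\idf$, and values $c_\ida\in\Ob^m$ for $\ida\mid\idf$. For $\idn\in I_K$, a tuple $X\in W^m$ is an \emph{$\idn$-approximate solution} if
\[
X_\ida=c_\ida\quad(\ida\mid\idf),\qquad F(X)_\ida=0\quad(F\in\mathcal F,\ \ida\mid\idn).
\]
It is a \emph{solution} if this holds for all $\idn$. The problem is \emph{well-posed} if it has a solution $\Xi$ and, for each $\ida$, there is an $\idn$ such that every $\idn$-approximate solution agrees with $\Xi$ at $\ida$.
\end{defn}

A well-posed problem has exactly one solution. Let $\xi$ be its first coordinate. For each $\ida$, take the least length of an $\idn$ such that the first coordinate of every $\idn$-approximate solution equals $\xi_\ida$ at $\ida$. The \emph{depth} of the problem at $n$ is the supremum of these lengths over $|\ida|\leq n$. A vector is \emph{moderate} if there is a $C$ such that all complex conjugates of $\xi_\ida$ have absolute value at most $C^{1+|\ida|}$.

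\begin{rem}
For $K=\Q$ we could use Buium's operators $\delta_px=(\psi_px-x^p)/p$ in place of the $\psi_p$. Since $W$ is torsion-free, this gives the same systems.
\end{rem}

\subsection{From equations to machines}
\label{s3s2}
\noindent
Let $S$ be finite, and let $L/K$ be finite abelian and unramified outside $S$. A tuple $\Xi\in W^m$ has \emph{type $(L,S)$} if its coefficients lie in $O_L$ and $\psi_\idq\Xi=\sigma_\idq\Xi$ for every $\idq\notin S$. Enlarging $S$ preserves this property.

\begin{prop}[reciprocity]
\label{reciprocity}
If an initial value problem has a unique solution $\Xi$, then $\Xi$ has type $(L,S)$ for some $L$ and $S$.
\end{prop}
\begin{proof}
The automorphisms of $\bar K/K$ that fix the initial values permute the solutions, so they fix $\Xi$. Hence the coefficients of $\Xi$ and their conjugates generate a finite Galois extension $L/K$. Let $S$ consist of the primes that occur in $\mathcal F$, divide $\idf$, or ramify in $L$.

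Let $\idq\notin S$ have residue degree $f$ in $L$. For $\idQ\mid\idq$, write $\varphi_\idQ$ for the Frobenius automorphism. By (G2), every $\idq$-line $(x_k)$ of $\Xi$ satisfies
\begin{equation}
\label{dwork}
x_{k+1}\equiv\varphi_\idQ x_k\pmod{\idQ^{k+1}},\qquad x_{k+f}\equiv x_k\pmod{\idq^{k+1}O_L}.
\end{equation}
Fix $k\geq1$, and form $\Xi'$ by replacing $x_k$ with $x_{k+f}$ on every $\idq$-line. The new $\idq$-lines are ghost by (G3), and every other line of $\Xi'$ is a line of $\Xi$. So $\Xi'\in W^m$. It satisfies the equations and initial conditions, as these do not involve $\idq$. By uniqueness, $x_{k+f}=x_k$ for all $k\geq1$.

Taking $k$ in \eqref{dwork} to be a large multiple of $f$, we get $\varphi_\idQ x_f=x_{f+1}$ for every $\idQ\mid\idq$. Thus $\varphi_\idQ^{-1}\varphi_{\idQ'}$ fixes $x_f$ whenever $\idQ,\idQ'\mid\idq$. It therefore fixes $x_0$ modulo $\idq O_L$. Now let $\gamma,\rho\in\Gal(L/K)$ and $\ida\in I_K$. By Chebotarev's theorem, infinitely many $\idq\nmid\ida$ have primes above them with Frobenius elements $\gamma$ and $\rho\gamma\rho^{-1}$. So $\gamma^{-1}\rho\gamma\rho^{-1}$ fixes $\Xi_\ida$ modulo infinitely many primes, and hence fixes it. It follows that $L/K$ is abelian.

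Finally, for $\idq\notin S$ put $\Xi''_{\idq^k\idb}=\sigma_\idq^k\Xi_\idb$ when $\idq\nmid\idb$. Its $\idq$-lines are ghost by (G2), and its other lines are conjugates of lines of $\Xi$. It is again a solution. Hence $\Xi''=\Xi$, which says that $\psi_\idq\Xi=\sigma_\idq\Xi$.
\end{proof}

\begin{prop}
\label{onlyif}
The ``only if'' parts of Theorem \ref{main} and of Theorem \ref{hierarchy} (II), (III) hold.
\end{prop}
\begin{proof}
Take $\Xi$, $L$ and $S$ as in the preceding proof. A machine over $P_K$ can count the occurrences of each prime of $S$, and keep the Artin symbol of the remaining letters in its finite control. So it suffices to compute $\xi_\ida$ for $\ida\in I_S$.

\emph{Theorem \ref{main}.} Given $\idn$ and $c\in O_L$, consider the statement that some $\idn$-approximate solution has first coordinate different from $c$ at $\ida$. It involves finitely many coefficients, which lie in a finite divisor-closed set $J$. By Lemma \ref{lines} and (G3), it is equivalent to the solvability in $\Ob$ of an explicit finite system of equations with one inequation. It is thus decidable by Theorem \ref{rumely} (ii). Search for a pair $(\idn,c)$ for which the statement is false. Such a pair exists by well-posedness. For any such pair $c=\xi_\ida$, because $\Xi$ is itself an approximate solution.

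\emph{Part (II).} Suppose that the depth is at most $T(n)^\kappa$. Put $\nu=T(n)^\kappa+n+|\idf|$, let $r$ bound the lengths of the ideals $\idc$ occurring in $\mathcal F$, and let $J$ be the set of ideals in $I_S$ of length at most $\nu+r$. Its size is polynomial in $\nu$. The machine guesses a map $c:J\to O_L^m$, using $O(\nu)$ bits for each value. It checks the initial conditions, the equations at the ideals of $I_S$ of length at most $\nu$, and that $c$ has ghost lines. For the last check it guesses the Witt coordinates modulo $\idq$ for $\idq\in S$, and tests the congruences of (G3) by repeated squaring. All this takes time $\nu^{O(1)}$.

Since $\Xi$ is moderate, its restriction to $J$ is a successful guess. By Lemma \ref{lines} (iii), any successful guess extends to a tuple that is an $\idn$-approximate solution whenever $|\idn|\leq\nu$. By the definition of depth, its first coordinate is correct at all ideals of length at most $n$.

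\emph{Part (III).} By Lemma \ref{lines} (iii), the restriction of $\Xi$ is the only map $I_S\to O_L^m$ that has ghost lines and satisfies the equations and initial conditions. These form a recursive list of decidable conditions, each on finitely many values. Hence this map is a $\Pi^0_1$ singleton. Its graph is $\Delta^1_1$, and so hyperarithmetic by Kleene's theorem \cite[Chapter II]{Sacks}.
\end{proof}

\subsection{From machines to equations}
\label{s3s3}
\noindent
Machines obey the same reciprocity law. The argument for this is adapted from \cite{BdS,U2}.

\begin{lem}
\label{machinetype}
If $\xi\in W$ is generated by a Turing machine over $P_K$, possibly nondeterministic or with an oracle, then $\xi$ has type $(L,S)$ for some $L$ and $S$.
\end{lem}
\begin{proof}
Let $L/K$ be the finite Galois extension generated by the coefficients and their conjugates. An input letter can induce only finitely many different transition tables, and two primes with the same table give the same vector $\psi_\idq\xi$. So the pairs $(\psi_\idq\xi,\varphi_\idQ)$, for unramified $\idQ\mid\idq$, form a finite set. If a pair $(\eta,\gamma)$ occurs for infinitely many $\idQ$, then by \eqref{frob} each $\eta_\ida-\gamma\xi_\ida$ lies in infinitely many primes, so $\eta=\gamma\xi$. Thus $\psi_\idq\xi=\varphi_\idQ\xi$ for almost all $\idq$ and all $\idQ\mid\idq$. By Chebotarev's theorem, $\gamma\xi$ depends only on the conjugacy class of $\gamma$. Hence commutators fix $\xi$, and $L/K$ is abelian.
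\end{proof}

Fix $\xi$ of type $(L,S)$. Write $L=K(\theta_0)$, where $\theta_0\in O_L$ has minimal polynomial $g$, and choose an integer $\mu>0$ with $\mu O_L\subseteq O_K[\theta_0]$. Enlarge $S=\{\idp_1,\dots,\idp_s\}$ so that it is non-empty and contains the prime divisors of the discriminant of $g$. For $a\in\N^s$ put $\idp^a=\prod\idp_i^{a_i}$ and $|a|=\sum a_i$.

Choose a prime $\idr\notin S$ that splits completely in $L$, so that $\psi_\idr\xi=\xi$. Its exponent will represent time. Put $\Sigma=S\cup\{\idr\}$. Since the class group is finite, there is $d\in O_K$ whose prime divisors are exactly those in $\Sigma$. Put $A=\Ob[1/d]$. There are arbitrarily large integers $b$ prime to $d$ such that $b-1$ has a prime factor prime to $d$. For such $b$,
\begin{equation}
\label{base}
bA\cap\Z=b\Z,\qquad\bigcap_kb^kA=0,\qquad b-1\notin A^\times.
\end{equation}
We identify a word over $\{1,\dots,b-1\}$ with the integer having that expansion in base $b$. The empty word is $0$, and $\langle k\rangle$ denotes the word consisting of $k$ ones.

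A \emph{stack machine} has finitely many states, one of them initial and some of them marked as \emph{output states}. It has finitely many stacks $R_i\in\N$ and an accumulator $Y\in O_K[\theta_0]$. Each of its finitely many transitions $\tau$ has a source state, a target state, and parameters
\[
\delta_{\tau,i}\in\{0,\dots,b-1\},\qquad\alpha_{\tau,i},\gamma_{\tau,i}\in\N,\qquad\epsilon_\tau\in\{1,2\},\qquad h_\tau\in O_K[X].
\]
The transition applies in its source state if, for all $i$, we have $R_i=bU_i+\delta_{\tau,i}$ with $U_i\in\N$, and $R_i=0$ in case $\delta_{\tau,i}=0$. It replaces $R_i$ with $\alpha_{\tau,i}U_i+\gamma_{\tau,i}$ and $Y$ with $\epsilon_\tau Y+h_\tau(\theta_0)$. A run on input $a\in\N^s$ starts in the initial state with $R_i=\langle a_i\rangle$ for $i\leq s$ and all other registers zero. It is \emph{stuck} when no transition applies.

Transitions can push, pop and test for emptiness. Since a tape is a pair of stacks, any Turing machine is simulated with linear overhead once $b$ is large. An element of $O_K[\theta_0]$ written in binary on the stacks can be loaded into $Y$ by Horner's rule.

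\begin{lem}[simulation]
\label{simulation}
Suppose that, for each input $a$, a stack machine has exactly one infinite run, that this run visits an output state, and that $Y=\mu\xi_{\idp^a}$ whenever any run on $a$ is in an output state. Then $\xi$ is defined by a well-posed problem, whose solution is moderate if $\xi$ is. If every run of $t(n)$ steps on an input with $|a|\leq n$ visits an output state, then the depth is at most $n+t(n)$.
\end{lem}
\begin{proof}
\emph{The equations.} The unknowns are $x$, $z$, $e_\idp$ ($\idp\in\Sigma$), and one unknown $\hat y$ for each symbol $y$ among
\[
\theta,\quad C_i\ (i\leq s),\quad R_i,\quad U_i,\quad Y,\quad u_\tau.
\]
Below, $y$ abbreviates $\hat y/z$ and $\psi_\idp y$ abbreviates $\psi_\idp\hat y/(dz)$. Each equation is to be multiplied by a power of $dz$ to make it polynomial. We put $C_i=0$ for $i>s$. For all distinct $\idp,\idp'\in\Sigma$ and all $i\leq s$, impose
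\begin{gather}
e_\idp(e_\idp-d)=0,\quad\psi_\idp e_\idp=0,\quad\psi_{\idp'}e_\idp=e_\idp,\quad\psi_\idp z=dz,\quad(z-d)\prod_{\idp\in\Sigma}e_\idp=0,\label{E1}\\
g(\theta)=0,\quad\psi_\idp\theta=\theta,\quad e_{\idp_i}C_i=0,\quad\psi_{\idp_i}C_i=bC_i+1.\label{E2}
\end{gather}
One step of the machine is described by
\begin{gather}
u_\tau^2=u_\tau,\quad\sum_\tau u_\tau=1,\quad u_\tau\psi_\idr u_{\tau'}=0\ \text{ if the target of $\tau$ is not the source of $\tau'$},\label{E3}\\
u_\tau(R_i-bU_i-\delta_{\tau,i})=0,\qquad u_\tau R_i=0\ \text{ if }\delta_{\tau,i}=0,\label{E4}\\
u_\tau(\psi_\idr R_i-\alpha_{\tau,i}U_i-\gamma_{\tau,i})=0,\qquad u_\tau(\psi_\idr Y-\epsilon_\tau Y-h_\tau(\theta))=0.\label{E5}
\end{gather}
Input and output are described by
\begin{gather}
e_\idr(R_i-C_i)=0,\quad e_\idr Y=0,\quad e_\idr u_\tau=0\ \text{ if the source of $\tau$ is not initial},\label{E6}\\
\psi_\idr x=x,\qquad u_\tau(\mu x-Y)=0\ \text{ if the source of $\tau$ is an output state}.\label{E7}
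\end{gather}

\emph{A solution.} Write $\ida=\idp^a\idr^j\idb$ with $\idb$ prime to $\Sigma$. At $\ida$, let $e_\idp$ be $0$ if $\idp\mid\ida$ and $d$ otherwise, and put
\[
x=\xi_\ida,\qquad z=d^{1+|a|+j},\qquad\theta=\sigma_\idb\theta_0,\qquad C_i=\langle a_i\rangle.
\]
Take $R_i$ and $U_i$ from time $j$ of the infinite run on $a$. Let $u_\tau$ be $1$ for the transition used at that time and $0$ for the others. Let $Y$ be the image of the accumulator under $\sigma_\idb$. All the equations hold.

These values of $z$, $e_\idp$ and $\hat y=zy$ define Witt vectors. For $\idq\notin\Sigma$ they satisfy $\psi_\idq\eta=\sigma_\idq\eta$, so their $\idq$-lines are ghost by (G2). For $\idp\in\Sigma$, the $k$-th term of a $\idp$-line of $z$, $\hat y$ or $e_\idp$ is divisible by $\idp^{k+1}$, so (G3) applies. The $\idp'$-lines of $e_\idp$ are constants in $O_K$. Hence we have a solution $\Xi$ by Lemma \ref{lines}. As initial condition we take its value at $\idf=(1)$.

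\emph{Well-posedness.} Let $X$ be an $\idn$-approximate solution, where $\idn=\idp^a\idr^k\idb$. First consider the divisors of $\idb$. For $\idq\notin\Sigma$, the numbers $0$ and $d$ are incongruent modulo $\idq$, and so are the numbers $d\theta'$ for distinct roots $\theta'$ of $g$. Starting from $(1)$, the congruence \eqref{frob} and the equations \eqref{E1}, \eqref{E2} therefore force $e_\idp$, then $z$, and then $\hat\theta$ to agree with $\Xi$ at all divisors of $\idb$. The same equations then determine $e_\idp$, $z$, $\theta$ and $C_i$ at all divisors of $\idn$. In particular $z$ is a power of $d$ there, so every symbol $y$ takes values in $A$.

Now follow the ideals $\idp^a\idr^j\idb$ for $0\leq j\leq k$. By \eqref{E3}, exactly one $u_\tau$ equals $1$ at each of them. By \eqref{E6}, the configuration at $j=0$ is the initial one. If $R_i\in\N$, then \eqref{E4} and \eqref{base} give $U_i\in\N$, so the selected transition applies. Induction with \eqref{E5} shows that the selected transitions form a run on $a$, with the accumulator conjugated by $\sigma_\idb$.

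The tree of runs on $a$ is finitely branching and has one infinite path. By K\"onig's lemma, any given initial segment of that path is shared by all sufficiently long runs. Choose a segment that goes beyond time $j$ and beyond an output state. For large $k$ this determines all unknowns at $\idp^a\idr^j\idb$, the value of $x$ being given by \eqref{E7}. So the problem is well-posed.

Under the last hypothesis of the lemma, $\idn=\ida\idr^{t(n)}$ already determines $x$ at $\ida$ when $|\ida|\leq n$. Finally, each step applies one of finitely many affine maps to the registers, so all coordinates of $\Xi$ other than $x$ are moderate.
\end{proof}

\begin{prop}
\label{if}
The ``if'' parts of Theorem \ref{main} and of Theorem \ref{hierarchy} (II), (III) hold.
\end{prop}
\begin{proof}
In each case Lemma \ref{machinetype} puts us in the setting above.

\emph{Theorem \ref{main}.} On input $a$, the stack machine writes a word for $\idp^a$ and simulates the given machine on it. It loads $\mu\xi_{\idp^a}$ into $Y$ and then idles forever in an output state. Apply Lemma \ref{simulation}.

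\emph{Part (II).} The stack machine simulates one run of the given machine and records its choices. It gets stuck if that run rejects. Otherwise it loads $\mu\xi_{\idp^a}$ and visits an output state, within $T(n)^{O(1)}$ steps. Afterwards it deterministically examines all lexicographically earlier runs. It gets stuck if one of them accepts, and idles forever otherwise. Exactly one run is infinite, so Lemma \ref{simulation} applies and gives depth $T(n)^{O(1)}$.

\emph{Part (III).} Every hyperarithmetic set is recursive in some $\omega\in\N^\N$ that is the only infinite path through a recursive tree $\mathcal T$ \cite[Chapter II]{Sacks}. Fix a program computing $a\mapsto\xi_{\idp^a}$ from such an $\omega$. Call $w\in\mathcal T$ \emph{$n$-sufficient} if its length $l$ is at least $n$ and, on each input with $|a|\leq n$, the program halts within $l$ steps using only $w$ as oracle. Call $w$ \emph{$n$-minimal} if it is $n$-sufficient and no proper prefix is. This is decidable. The path $\omega$ has exactly one $n$-minimal prefix $w_n$, and $w_{n+1}$ extends $w_n$.

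Add a symbol $G$ to the system of Lemma \ref{simulation}, with the equations $\psi_\idr G=G$ and $\psi_{\idp_i}G=\psi_{\idp_1}G$. The value of $G$ at $\idp^a\idr^j\idb$ then depends only on $|a|$ and $\idb$. In \eqref{E6}, initialize two further stacks to $G$ and $\psi_{\idp_1}G$.

Use the following deterministic stack machine. It first empties these two stacks in turn and counts their digits, getting stuck on any non-zero digit other than $1$. It decodes the two counts as finite sequences $w,w'$, under a fixed recursive bijection. It gets stuck unless $w$ is $|a|$-minimal and $w'$ extends $w$. Otherwise it runs the program with oracle $w$, loads $\mu$ times the result, and idles in an output state. Setting $G=\langle\text{code of }w_{|a|}\rangle$ gives a solution as before, and we prescribe its value at $(1)$.

In any other solution, $e_\idp$, $z$, $\theta$ and $C_i$ are determined as before, and $G$ takes values in $A$. The emptying of a stack must terminate. Indeed, $R=bR'+1$ implies $(b-1)R+1=b((b-1)R'+1)$. An infinite sequence of pops would thus give $(b-1)R+1\in\bigcap_kb^kA=0$, contrary to \eqref{base}. At termination the stack is $0$ by \eqref{E4}, so every value of $G$ has the form $\langle k\rangle$. The selected transitions therefore form infinite runs of the machine. For fixed $\idb$, the sequences coded by $G$ at $|a|=0,1,2,\dots$ then form a chain of unbounded length in $\mathcal T$. Its union is $\omega$, so they are the $w_n$. This determines $G$, and with it all the other unknowns.
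\end{proof}

\subsection{The case of finite automata}
\label{s3s4}
\noindent
Together with Propositions \ref{onlyif} and \ref{if}, the following completes the proofs of Theorems \ref{main} and \ref{hierarchy}.

\begin{proof}[Proof of Theorem \ref{hierarchy} (I)]
Let $\xi$ be generated by a finite automaton. Its finitely many values are roots of a monic separable $P\in O_K[x]$, with splitting field $L$. Consider a sequence $(x_k)$ of roots of $P$ that is ghost at $\idq$. Let $\idQ\mid\idq$ be a prime of $L$ of residue degree $f$. The Witt coordinates satisfy $a_i^{q^f}\equiv a_i\pmod\idQ$, so \eqref{ghost} gives $x_{k+f}\equiv x_k\pmod{\idQ^{k+1}}$. Hence there is a $k_\idq$, depending only on $P$ and $\idq$, such that each term of index greater than $k_\idq$ is determined by the preceding terms. If $\idq$ does not divide the discriminant of $P$, we may take $k_\idq=0$, because $x_{k+1}\equiv x_k^q\pmod\idq$.

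Put $\idf=\prod\idq^{k_\idq}$, and consider the equation $P(x)=0$ with the values of $\xi$ prescribed at the divisors of $\idf$. By induction on length, an $\idn$-approximate solution agrees with $\xi$ at every divisor of $\idn$. So this problem is well-posed.

Conversely, let $\Xi$ solve a well-posed problem without Frobenius lifts, and let $X\subseteq\mathbb A^m$ be the zero set of its equations. Suppose that $\ida\nmid\idf$ and that $\Xi_\ida$ lies on an irreducible curve $C\subseteq X_{\bar K}$. Let $\idn$ be any multiple of $\ida\idf$. A curve over an algebraically closed valued field has no isolated points. So Theorem \ref{rumely} (i), applied to the closure of $C$ in affine space, gives $c\in C(\Ob)$ with $c\neq\Xi_\ida$ and $c\equiv\Xi_\ida\pmod{\idn^2}$.

Restrict $\Xi$ to the divisors of $\idn$ and replace $\Xi_\ida$ with $c$. By (G3) and Lemma \ref{lines} (ii), the result extends to an $\idn$-approximate solution. This contradicts well-posedness. Thus all but finitely many $\Xi_\ida$ are isolated points of $X_{\bar K}$. So $\xi$ takes finitely many values and is integral over $O_K$. Theorem \ref{uramoto} (see also the corrigendum in \cite[\S2]{U3}) completes the proof.
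\end{proof}

\section{Algebraic equations in Witt vectors}
\label{s4}
\noindent
This section proves Theorem \ref{hasse}. The coefficients of a point of $X(W)$ may move between the components of $X$, and may generate fields of unbounded degree and ramification. We must find one subvariety that works at all primes. The local input is the following lemma, in which $B$ is the ring of integers of $\bar K_\idq$.

\begin{lem}
\label{local}
Let $Z\subseteq\mathbb A^m$ be a closed subvariety over $\bar K_\idq$. Suppose that for every $r$ some $x\in W_\idq(B)^m$ has at least $r$ terms $x_k$ on $Z$. Then $Z$ has a point with coordinates in $\Our$.
\end{lem}
\begin{proof}
We first show that if the Witt coordinate $a_s$ of $y\in W_\idq(B)$ is a unit, then $y$ has at most $s$ zero terms. Normalize $v(\pi)=1$, and let $a_{i_0}$ be the first non-zero Witt coordinate. For $k\geq i_0$, consider the indices $i\leq k$ that minimize the valuation $i+q^{k-i}v(a_i)$ of the summands in \eqref{ghost}. They lie between $i_0$ and $s$. If $j$ is such an index and $i<j$, then
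\[
q^k\bigl(q^{-i}v(a_i)-q^{-j}v(a_j)\bigr)\geq j-i>0.
\]
The first inequality becomes strict when $k$ increases, so no index below $j$ is minimizing afterwards. If $y_k=0$, there are at least two minimizing indices at $k$. So this happens for at most $s-i_0$ values $k\geq i_0$, and $y$ has at most $s$ zero terms in all.

Reduction of Witt coordinates gives a homomorphism $\rho:W_\idq(B)\to W_\idq(\bar{\mathbb F}_q)$, whose target is the completion of $\Our$. If $y$ has $r$ zero terms, then its first $r$ Witt coordinates are non-units, so $\pi^r$ divides $\rho(y)$. Let $\varphi$ be the Frobenius of $\Our$. By (G2), the map $c\mapsto(\varphi^kc)_k$ makes $W_\idq(B)$ an $\Our$-algebra, and $\rho$ is $\Our$-linear.

The union of the conjugates of $Z$ under inertia is defined by finitely many polynomials $F$ over $\Our$. Their coefficients are fixed by some $\varphi^e$. Take $x$ with $er$ terms on $Z$. After a shift, $r$ of these have index divisible by $e$. Then each $F(x)\in W_\idq(B)$ has $r$ zero terms, so $F(\rho x)\equiv0\pmod{\pi^r}$. By Theorem \ref{greenberg}, the $F$ have a common zero over $\Our$. This point is fixed by inertia, so it lies on $Z$.
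\end{proof}

Let $\mathcal Z$ be the smallest family that contains the irreducible components of $X_{\bar K}$ and, with any two members, the components of their intersection. It is finite and Galois-stable. Each $x\in X(\bar K)$ lies in a smallest member $Z(x)$.

\begin{prop}
\label{necessity}
If $X(W)\neq\emptyset$, then some $Z\in\mathcal Z$ satisfies (a) and (b) of Theorem \ref{hasse}.
\end{prop}
\begin{proof}
Let $\Xi\in X(W)$ and $R\geq2$, and put $\idn=\prod_{N\idp\leq R}\idp^{R-1}$. Choose $\idb$ prime to $\idn$ so that $\sum_{\ida\mid\idn}\dim Z(\Xi_{\ida\idb})$ is maximal. We claim that each $Z(\Xi_{\ida\idb})$ with $\ida\mid\idn$ satisfies (a).

Let $M/K$ be a finite Galois extension over which these points and all members of $\mathcal Z$ are defined. Fix equations over $O_M$ for the members of $\mathcal Z$. Let $\idQ\mid\idq$ be an unramified prime of $M$, and let $F$ be one of the equations of $Z(\Xi_{\ida\idb\idq})$. By \eqref{frob}, $F(\varphi_\idQ\Xi_{\ida\idb})\in\idQ$. These numbers belong to a finite set independent of $\idQ$, so they vanish for almost all $\idq$. Thus
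\[
\varphi_\idQ Z(\Xi_{\ida\idb})\subseteq Z(\Xi_{\ida\idb\idq})
\]
for almost all $\idq$, all $\idQ\mid\idq$ and all $\ida\mid\idn$. By the choice of $\idb$, these inclusions are equalities. The right side does not depend on $\idQ$. By Chebotarev's theorem, all commutators of $\Gal(M/K)$ stabilize $Z(\Xi_{\ida\idb})$, which proves the claim.

Some $Z\in\mathcal Z$ equals $Z(\Xi_{\ida\idb})$ for a proportion at least $1/\#\mathcal Z$ of the divisors $\ida$ of $\idn$. For each $\idp$ with $N\idp\leq R$, some $\idp$-line of $\Xi$ therefore has at least $R/\#\mathcal Z$ terms on $Z$. One $Z$ occurs in this way for infinitely many $R$. It satisfies (a) by the claim, and (b) by Lemma \ref{local}.
\end{proof}

\begin{prop}
\label{sufficiency}
If an irreducible closed $Z\subseteq X_{\bar K}$ satisfies (a) and (b), then $X(W)\neq\emptyset$.
\end{prop}
\begin{proof}
Let $E/K$ be the field of definition of $Z$. For each $\idq$, ramified or not, choose a Frobenius element $\sigma_\idq\in\Gal(E/K)$, and extend $\ida\mapsto\sigma_\ida$ multiplicatively. Let $\mathcal Y\subseteq\mathbb A^m_{O_K}$ be the reduced closure of the union of the conjugates of $Z$, and let $\mathcal Y^\circ$ be its smooth locus over $O_K$. Being smooth over $O_E$, the scheme $\mathcal Y^\circ\otimes O_E$ is the disjoint union of its irreducible components $\mathcal U_\tau$. Here $\tau\in\Gal(E/K)$, and the generic fibre of $\mathcal U_\tau$ is open in $\tau Z$. Choose a finite set $\Sigma\subseteq P_K$ outside which $E$ is unramified and all fibres of all $\mathcal U_\tau$ are non-empty.

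By (b), adjoining enough roots of unity to $E$ gives a number field $M$ with the following property. For each $\idq\in\Sigma$, each place $w\mid\idq$ of $M$ and each $\tau$, there is a point $z_{w,\tau}\in(\tau Z)(M_w)$ with coordinates in $\Our$. Some element of $\Gal(M_w/K_\idq)$ induces both $\sigma_\idq$ on $E$ and the Frobenius $\varphi$ on the maximal unramified subfield. Hence $\varphi^kz_{w,\tau}$ lies on $\sigma_\idq^k\tau Z$.

By induction on the norm, we construct $\Xi_\ida\in(\sigma_\ida Z)(\Ob)$ such that the following hold for every $\idq$, where $\ida=\idq^k\idb$ and $\idq\nmid\idb$.
\begin{enumerate}
\item[(1)] If $\idq\in\Sigma$, then $\Xi_\ida\equiv\varphi^kz_{w,\sigma_\idb}\pmod{\idq^{k+1}}$ under every $M$-embedding $\bar K\to\bar M_w$ with $w\mid\idq$.
\item[(2)] If $\idq\notin\Sigma$, then $\Xi_\ida$ is an integral point of $\mathcal U_{\sigma_\ida}$ at all places above $\idq$, and the sequence $\Xi_\idb,\Xi_{\idq\idb},\dots,\Xi_{\idq^k\idb}$ is ghost.
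\end{enumerate}
Let $M'\supseteq M$ be a number field containing the coordinates already chosen at the proper divisors of $\ida$. We apply Theorem \ref{rumely} (i) to $\mathcal U_{\sigma_\ida}$ over $M'$, taking for $V$ the places above $\Sigma$ and those dividing $\ida$. At these places, (1) and (2) are open Galois-stable conditions, and we have to show that they can be satisfied. For (1), the point $\varphi^kz_{w,\sigma_\idb}$ does so.

For (2) with $k\geq1$, being ghost amounts to a congruence $\Xi_\ida\equiv c\pmod{\idq^k}$ with $c\in O_{M'}^m$. Let $F$ be a polynomial over $O_K$ vanishing on $\mathcal Y$. Applying $F$ to the ghost sequence $\Xi_\idb,\dots,\Xi_{\idq^{k-1}\idb},c$ gives the ghost sequence $0,\dots,0,F(c)$. Hence $F(c)\equiv0\pmod{\idq^k}$, so $c$ is a point of $\mathcal Y$ modulo $\idq^k$. At each place above $\idq$, its reduction is the $q$-th power of that of $\Xi_{\idq^{k-1}\idb}$, and therefore lies on $\mathcal U_{\sigma_\ida}$. This scheme is smooth, so $c$ modulo $\idq^k$ lifts to a local point of it. This completes the induction.

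The $\idq$-lines of $\Xi$ are ghost by (2) if $\idq\notin\Sigma$, and by (1), (G2) and (G3) if $\idq\in\Sigma$. By Lemma \ref{lines}, $\Xi\in X(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hasse}]
The equivalence follows from Propositions \ref{necessity} and \ref{sufficiency}, which also show that only the members of $\mathcal Z$ need to be tested. Elimination theory computes these members and their fields of definition, and so decides (a). For a member satisfying (a), it also computes a set $\Sigma$ as in the last proof. Outside $\Sigma$, condition (b) holds by Hensel's lemma.

Finitely many varieties $\iota Z$ remain. The $\Our$-points of each are the solutions of a system over the strict henselization of $O_{K,\idq}$, a ring of algebraic numbers. By Theorem \ref{greenberg}, this system either has a solution in that ring or has none modulo some $\pi^r$. The first possibility is detected by enumerating algebraic points. For each $r$, the second is decidable, since Witt coordinates turn it into a polynomial system over $\bar{\mathbb F}_q$. Running both searches decides (b).
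\end{proof}

\section{Concluding remarks}
\label{s5}

\subsection{Languages and the hierarchy of equations}
\noindent
Theorems \ref{main} and \ref{hierarchy} apply to languages through their characteristic functions. Let $K=\Q$ and $D\subseteq\N$. Put $\xi^D_n=2^{1+v_2(n)}$ if $v_2(n)\in D$, and $\xi^D_n=0$ otherwise. This is a moderate Witt vector by (G3) and Lemma \ref{lines}, and generating it amounts to deciding $D$ on unary inputs.

\begin{cor}
The vector $\xi^D$ is defined by an initial value problem if and only if $D$ is hyperarithmetic, and by a well-posed one if and only if $D$ is recursive. It is defined by a well-posed problem with moderate solution and polynomial depth if and only if $\{1^a\mid a\in D\}$ lies in $\mathrm{NP}\cap\mathrm{coNP}$.
\end{cor}

\noindent
In particular, well-posedness cannot be weakened to uniqueness in Theorem \ref{main}.

\subsection{The scope of the correspondence}
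\noindent
A Turing machine over $P_K$, like a finite automaton, distinguishes only finitely many classes of primes. Proposition \ref{reciprocity} shows that the equations have the same limitation. For example, the Witt vector $(2^n)_{n\geq1}$ is recursive as a function of the integer $n$, but it has no type $(L,S)$, so no initial value problem over $\Z$ defines it. The proposition also shows that the coefficients of a unique solution always lie in $K^{\mathrm{ab}}$, however complicated the computation it performs.

Uramoto's programme has a categorical side as well, namely an axiomatization that would do for Turing machines what semi-galois categories do for finite automata. We have not addressed it. Theorem \ref{main} identifies the Witt vectors that such a theory has to describe.

\end{document}
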